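\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\im}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Quantum Hadamard matrices exist in every large size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hadamard matrices whose rows and columns are indexed by a finite quantum set. First, we construct one explicitly in every size divisible by four, so the quantum analogue of the Hadamard conjecture is true. Secondly, we prove that they exist in \emph{every} sufficiently large size $N$, with no arithmetic condition on $N$. Thirdly, we obtain for all these $N$ a distance-regular quantum graph on $4N$ vertices, which is quantum isomorphic to a classical graph if and only if a classical Hadamard matrix of size $N$ exists.
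\end{abstract}

\maketitle

\section*{Introduction}

Quantum graphs have two origins: the quantum relations of Weaver \cite{Wea12} and the theory of zero-error communication \cite{DSW13}. Their description by adjacency matrices and the notion of quantum isomorphism were developed in \cite{MRV18,BCE+20}. Concrete examples came later. In \cite{Gro22}, Gromada obtained many of them by twisting Cayley graphs of abelian groups. Such twists are always quantum isomorphic to classical graphs, and his article ends with a simple graph on $M_3$ which is not. Further families can be found in \cite{SN26}. This leads to an existence question: for which parameters do quantum sets carry the highly regular structures of algebraic combinatorics, and do the classical arithmetic obstructions survive?

The basic test case is that of Hadamard matrices. A classical one has size $1$, $2$, or a multiple of four, and the Hadamard conjecture predicts that all multiples of four occur. The classical asymptotic existence theorems, starting with \cite{Seb76}, need the size to be divisible by a large power of two. Gromada \cite{Gro24a} defined Hadamard matrices over finite quantum sets and gave an example of size $n^2$ for every $n$; see also \cite{Gro24b} for the related distance-regular quantum graphs. As far as we know, all sizes obtained so far are products of squares and of classical sizes. In particular, the known sizes not divisible by four have the form $n^2$ or $2n^2$, and none of them is an odd prime. We solve the existence problem up to finitely many sizes.

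\begin{mainthm}
A quantum Hadamard matrix of size $N$ exists whenever $N$ is divisible by four, and also whenever $N$ is sufficiently large.
\end{mainthm}

Some exceptions are unavoidable, since there is no example of size $3$. We do not determine the finite list of exceptions.

The article is organized as follows. In Section~\ref{sec.def}, we recall the definitions and reduce the problem to finding a real orthogonal matrix whose blocks have prescribed norms and are supported on anticommuting Pauli matrices. The use of anticommuting matrices to replace signs by unit vectors is an old idea, familiar from orthogonal designs \cite{GS79} and from the work of Tsirelson \cite{Tsi87}. Section~\ref{sec.four} contains a formula for the sizes divisible by four.

The main result is proven in Sections~\ref{sec.sparse} and~\ref{sec.label}. We use a quantum set made of about $\sqrt N$ matrix algebras of dimension about $\sqrt N$, together with about $\sqrt N$ classical points, which take care of the residue of $N$. In Section~\ref{sec.sparse}, we assemble an orthogonal matrix with the correct block norms from pieces of bounded size. The classical points fit into this scheme after a Fourier transform. In Section~\ref{sec.label}, we label the rows and columns by Pauli matrices. This is a spanning embedding problem in a quasirandom graph, and we solve it by the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS97}.

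Finally, in Section~\ref{sec.graphs}, we return to quantum graphs. For every large $N$ not divisible by four, we get a distance-regular quantum graph on $4N$ vertices which is not quantum isomorphic to any classical graph. For the explicit graphs coming from Section~\ref{sec.four}, being quantum isomorphic to classical graphs is equivalent to the Hadamard conjecture.

\subsection*{Notation}
We follow the conventions of \cite{Gro22}. The symbol $*$ is the involution of a C*-algebra and $\dag$ is the adjoint of an operator between Hilbert spaces. We write $\sigma_0=1$ and $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices. The \emph{weight} of a real matrix is the sum of the squares of its entries.

\section{Quantum Hadamard matrices}
\label{sec.def}

\subsection{Quantum sets and quantum graphs}

A \emph{finite quantum set} $X$ of size $N$ is given by a C*-algebra $C(X)=\bigoplus_i M_{n_i}(\C)$ of dimension $N$. Its multiplication is denoted by $m$ and its unit by $\eta$. The counit $\eta^\dag(x)=\sum_i n_i\Tr(x_i)$ defines the inner product $\langle x,y\rangle=\eta^\dag(x^*y)$, and the resulting Hilbert space is $l^2(X)$.

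Every element $\tilde A=\sum_k a_k\otimes b_k\in C(X)\otimes C(X)^{\rm op}$ determines an operator on $l^2(X)$ by
\[Ax=\sum_k a_k\,\eta^\dag(b_kx).\]
This correspondence is bijective. It transports the product and the involution of $C(X)\otimes C(X)^{\rm op}$ to the \emph{Schur product} $A\bullet B=m(A\otimes B)m^\dag$ and the conjugation $A^*$. The unit $1\otimes1$ corresponds to $J=\eta\eta^\dag$. If $A=A^*$, then $A^\dag$ corresponds to $\tilde A$ with the two legs exchanged.

A \emph{quantum graph} on $X$ is an operator $A$ with $A\bullet A=A=A^*$. It is \emph{simple} if $A=A^\dag$ and $A\bullet I=0$, where $I$ is the identity operator. See \cite[Section~1]{Gro22} for details.

\begin{defn}[\cite{Gro24a}]
A \emph{quantum Hadamard matrix} of size $N$ is an operator $H\colon l^2(X)\to l^2(X)$, where $X$ is a finite quantum set of size $N$, such that
\[H=H^*,\qquad H\bullet H=J,\qquad HH^\dag=NI.\]
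\end{defn}

The first two conditions say that $\tilde H$ is a self-adjoint unitary. For classical $X$, they say that $H$ has entries $\pm1$, so we recover the real Hadamard matrices.

\begin{ex}[\cite{Gro24a}]
The map $x\mapsto nx^t$ is a quantum Hadamard matrix on $M_n$.
\end{ex}

\begin{ex}
Every C*-algebra of dimension three is commutative. Hence there is no quantum Hadamard matrix of size $3$.
\end{ex}

\subsection{Reduction to orthogonal matrices}

\begin{lem}\label{L.basis}
Let $(e_\alpha)$ and $(f_\beta)$ be orthonormal bases of $l^2(X)$ consisting of self-adjoint elements. Let $O$ be a real orthogonal $N\times N$ matrix and put
\[\tilde H=\sqrt N\sum_{\alpha,\beta}O_{\alpha\beta}\,e_\alpha\otimes f_\beta .\]
If $\tilde H^2=1\otimes1$, then $H$ is a quantum Hadamard matrix.
\end{lem}
\begin{proof}
The element $\tilde H$ is self-adjoint. Since $\eta^\dag(f_\beta f_\gamma)=\delta_{\beta\gamma}$, we have $Hf_\beta=\sqrt N\sum_\alpha O_{\alpha\beta}e_\alpha$. So $H/\sqrt N$ is unitary.
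\end{proof}

Let $n=2^b$. The $b$-fold tensor products of $\sigma_0,\dots,\sigma_3$ can be indexed as $\sigma_\mu$, $\mu\in\F_2^{2b}$, in such a way that
\[\sigma_\mu^2=1,\qquad \sigma_\mu\sigma_\nu=(-1)^{[\mu,\nu]}\sigma_\nu\sigma_\mu,\]
where $[\,\cdot\,,\cdot\,]$ is a non-degenerate alternating form on $\F_2^{2b}$. The elements $\sigma_\mu/n$ are self-adjoint and form an orthonormal basis of $l^2(M_n)$. We allow $b=0$, which describes a classical point.

\begin{prop}\label{P.cliff}
Let $C(X)=\bigoplus_iM_{n_i}(\C)$ with $n_i=2^{b_i}$. Let $O$ be a real orthogonal matrix with rows and columns indexed by the pairs $(i,\mu)$, $\mu\in\F_2^{2b_i}$. Suppose that every block $O_{ij}$ has the following two properties.
\begin{enumerate}
\item[(W)] The weight of $O_{ij}$ equals $n_i^2n_j^2/N$.
\item[(A)] If $O_{ij}$ has non-zero entries at two distinct positions $(\mu,\nu)$ and $(\mu',\nu')$, then $[\mu,\mu']+[\nu,\nu']=1$.
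\end{enumerate}
Then there is a quantum Hadamard matrix on $X$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{L.basis} to the Pauli bases. The component of $\tilde H$ in $M_{n_i}(\C)\otimes M_{n_j}(\C)^{\rm op}$ is
\[\frac{\sqrt N}{n_in_j}\sum_{\mu,\nu}O_{(i,\mu),(j,\nu)}\,\sigma_\mu\otimes\sigma_\nu .\]
Passing to the opposite algebra does not change whether two elements commute or anticommute. By (A), this is therefore a real combination of mutually anticommuting involutions. By (W), the squares of the coefficients sum to one. So the square of this component is the identity.
\end{proof}

\section{Sizes divisible by four}
\label{sec.four}

In this case, there is a closed formula. It uses only $2\times 2$ blocks and the Fourier matrix.

\begin{thm}\label{T.four}
For every $s\ge1$, there is a quantum Hadamard matrix of size $4s$ on the quantum set with $C(X)=M_2(\C)^{\oplus s}$.
\end{thm}
\begin{proof}
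We identify $M_2(\C)^{\rm op}$ with $M_2(\C)$ by transposition. This amounts to using Lemma~\ref{L.basis} with the bases $\sigma_k/2$ and $\sigma_k^t/2$ in each summand.

For $\psi\in\R$, put
\[x=\sigma_2\cos\psi+\sigma_3\sin\psi,\qquad x'=-\im\sigma_1x=\sigma_3\cos\psi-\sigma_2\sin\psi .\]
With $T=\sigma_1\otimes\sigma_1$, define the self-adjoint elements
\begin{align*}
P&=(1-\im T)(x\otimes1)=x\otimes1+x'\otimes\sigma_1,\\
Q&=(1+\im T)(1\otimes x)=1\otimes x-\sigma_1\otimes x'.
\end{align*}
Both $x\otimes1$ and $1\otimes x$ are involutions anticommuting with $T$. Hence $P^2=Q^2=2$ and $PQ=-2\im T(x\otimes x)=-QP$. Consequently, $h(\psi)=(P+Q)/2$ satisfies $h(\psi)^2=1$.

Let the $(j,k)$-component of $\tilde H$ be $h(\psi_{jk})$, where $\psi_{jk}=2\pi jk/s$. In our bases, the coefficient matrix of $h(\psi)$ has two non-zero parts. The part with rows $\sigma_2,\sigma_3$ and columns $\sigma_0,\sigma_1$, and the part with rows $\sigma_0,\sigma_1$ and columns $\sigma_2,\sigma_3$, are respectively
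\[2\begin{pmatrix}\cos\psi&-\sin\psi\\ \sin\psi&\cos\psi\end{pmatrix},\qquad
2\begin{pmatrix}\cos\psi&-\sin\psi\\ \sin\psi&\cos\psi\end{pmatrix}\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\]
So, up to permutations and signs of columns, the coefficient matrix of $\tilde H$ is a direct sum of two copies of $2({\rm e}^{\im\psi_{jk}})_{j,k}$, each regarded as a real $2s\times2s$ matrix. The Fourier matrix is $\sqrt s$ times a unitary. Hence the coefficient matrix is $\sqrt{4s}$ times an orthogonal matrix, and Lemma~\ref{L.basis} applies.
\end{proof}

\begin{rem}
The same proof works with any complex Hadamard matrix $({\rm e}^{\im\psi_{jk}})$ of size $s$.
\end{rem}

\section{An orthogonal matrix with prescribed block weights}
\label{sec.sparse}

We now turn to arbitrary sizes. In this section, we construct a matrix satisfying condition (W). Condition (A) will be arranged afterwards by ordering its rows and columns. Throughout Sections~\ref{sec.sparse} and~\ref{sec.label}, $N$ is assumed to be sufficiently large.

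\subsection{The quantum set}

Let $M=4^b$ be the power of four for which
\[D:=M^2/N\quad\text{satisfies}\quad 8\le D<128 .\]
Write
\[N=Ms+r,\qquad M\le r<2M .\]
Then $s\ge M/128-2$, so $M$, $r$ and $s$ tend to infinity with $N$. We put $n=2^b$ and
\[C(X)=M_n(\C)^{\oplus s}\oplus\C^r .\]
The first $s$ summands will be called \emph{large vertices} and denoted by $i,j\in\{1,\dots,s\}$. The remaining ones will be called \emph{points} and denoted by $a,a'$. A pair $(i,j)$ of large vertices is a \emph{cell}. Condition (W) asks for the weights
\begin{equation}\label{eq.W}
D\ \text{ in }O_{ij},\qquad M/N\ \text{ in }O_{ia}\text{ and }O_{aj},\qquad 1/N\ \text{ in }O_{aa'}.
\end{equation}
We also fix the constant $u=2^{10}$.

\subsection{Modes}

By \eqref{eq.W}, the row belonging to a point has to meet all the large vertices. To make the problem sparse, we change the basis of the space $\R^r$ of real functions on the points.

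Partition the points into sets $Y_1,\dots,Y_u$ whose sizes $r_1,\dots,r_u$ differ by at most one. Then
\begin{equation}\label{eq.rg}
\frac M{2u}\le r_g\le\frac{3M}u .
\end{equation}
Let $S$ be the Sylvester Hadamard matrix of size $u$, which is symmetric. Define a symmetric $r\times r$ matrix $G$ by
\[G_{aa'}=S_{gg'}/\sqrt N\qquad(a\in Y_g,\ a'\in Y_{g'}).\]
This will be the part of $O$ indexed by points. Since $M<\sqrt{128N}$, its operator norm satisfies
\[\|G\|\le\frac{\sqrt u\,\max_g r_g}{\sqrt N}\le\frac{M/16+32}{\sqrt N}<1 .\]

Let $V\subset\R^r$ be the space of functions constant on every $Y_g$. The matrix $G$ preserves $V$ and vanishes on $V^\perp$. Choose an orthonormal basis $v_1,\dots,v_u$ of $V$ with $Gv_l=\lambda_lv_l$, so $|\lambda_l|<1$. For $a\in Y_g$, the diagonal entries of the projection onto $V$ and of $G^2$ are
\begin{equation}\label{eq.diag}
\sum_lv_l(a)^2=\frac1{r_g},\qquad \sum_l\lambda_l^2v_l(a)^2=\frac rN .
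\end{equation}

Next, identify $Y_g$ with $\Z_{r_g}$. The functions on $Y_g$ with mean zero have an orthonormal basis, which we divide into \emph{packets}. These are the pairs
\[\left\{\sqrt{2/r_g}\,\cos(2\pi ka/r_g),\ \sqrt{2/r_g}\,\sin(2\pi ka/r_g)\right\},\qquad 1\le k<r_g/2,\]
and, if $r_g$ is even, the singleton $\{(-1)^a/\sqrt{r_g}\}$. We extend these functions by zero outside $Y_g$. The sizes of the packets of $Y_g$ sum to $r_g-1$, and each such packet $p$ satisfies
\begin{equation}\label{eq.packet}
\sum_{f\in p}f(a)^2=|p|/r_g\qquad(a\in Y_g).
\end{equation}
The vectors $v_l$ together with the members of all packets form an orthonormal basis of $\R^r$. We call its elements \emph{modes}.

\subsection{Pieces}

\begin{defn}
A \emph{piece} is a real orthogonal matrix, each row and each column of which is either assigned to a large vertex or identified with a mode. We require that no two rows are assigned to the same large vertex, and the same for columns. The piece \emph{visits} the cell $(i,j)$ if it has a row in $i$ and a column in $j$.
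\end{defn}

Suppose we have a family of pieces in which every mode occurs exactly once as a row and exactly once as a column. We form their direct sum, and then change the basis of $\R^r$ on both sides from modes back to points. The result is an orthogonal matrix, which we say is \emph{assembled} from the family. Each piece visiting $(i,j)$ contributes one entry to the block $O_{ij}$, and all other entries of this block vanish.

A row in a large vertex is called \emph{attached} if its piece has a mode among its columns. Attached columns are defined symmetrically. Only attached rows can have non-zero entries in the blocks $O_{ia}$, and only attached columns in the blocks $O_{aj}$.

We begin with the pieces that involve modes.

\begin{lem}\label{L.border}
There is a family of \emph{border pieces}, each having a \emph{type} $t\in\{-4u,\dots,4u\}$, with the following properties.
\begin{enumerate}
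\item Every mode occurs exactly once as a row and exactly once as a column. The blocks $O_{aa'}$, $O_{ia}$ and $O_{aj}$ of the assembled matrix have the weights \eqref{eq.W}.
\item Every piece has at most $u$ rows and at most $u$ columns in large vertices.
\item Every cell is visited by at most one piece. For fixed $i$, or for fixed $j$, at most $18u^2$ cells $(i,j)$ are visited.
\item The attached rows in any one large vertex belong to pieces of mutually distinct types $t\ge0$. The attached columns in any one large vertex belong to pieces of mutually distinct types $t\le0$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Pieces of type zero.} For $l=1,\dots,u$, let $I_l=\{(l-1)u+1,\dots,lu\}$. Take a symmetric orthogonal matrix of size $u+1$ with first column
\[(\lambda_l,y_l,\dots,y_l)^t,\qquad y_l=\sqrt{(1-\lambda_l^2)/u},\]
for instance a Householder reflection. Identify its first row and its first column with $v_l$. Assign the other rows, and likewise the other columns, to the vertices of $I_l$.

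No other piece will have modes among both its rows and its columns. So the part of $O$ indexed by points is $\sum_l\lambda_lv_lv_l^t=G$, and its entries are $\pm1/\sqrt N$ as required.

For $a\in Y_g$, the pieces of type zero contribute to $O_{ia}$ the weight
\[w_{ig}=\begin{cases}(1-\lambda_l^2)\,v_l(a)^2/u&\text{if }i\in I_l,\\0&\text{if $i$ lies in no }I_l.\end{cases}\]
By \eqref{eq.diag} and \eqref{eq.rg}, we have $0\le w_{ig}\le1/(ur_g)\le2/M$. Put
\[c_{ig}=r_g\left(M/N-w_{ig}\right).\]
Since $M/N=D/M$ and $8\le D<128$, we get
\begin{equation}\label{eq.cap}
3/u\le c_{ig}\le384/u<1 .
\end{equation}
Moreover, \eqref{eq.diag} gives
\[\sum_{i=1}^sc_{ig}=r_g\left(\frac{Ms}N-\frac1{r_g}+\frac rN\right)=r_g-1 .\]

\emph{Pieces of positive type.} Fix $g$. We divide the interval $[0,r_g-1]$ into consecutive subintervals in two ways. The first division has lengths $c_{1g},\dots,c_{sg}$. The second one has a subinterval of length $|p|$ for each packet $p$ of $Y_g$. Let $\ell_{pi}$ be the length of the intersection of the subintervals of $p$ and $i$, and put $I_p=\{i\mid\ell_{pi}>0\}$. By \eqref{eq.cap}, the set $I_p$ consists of at most $2u/3+2\le u$ consecutive integers. Also, every $i$ lies in $I_p$ for at most two packets $p$ of $Y_g$, and these are consecutive.

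To a mode $f\in p$, we associate the number $g$, the parity of the position of $p$ in the second division, and the position of $f$ within $p$. We encode these data as a type $t\in\{1,\dots,4u\}$. Distinct modes of the same type then have disjoint sets $I_p$.

For every $f\in p$, take an orthogonal matrix of size $|I_p|$ whose first column is the unit vector
\[\left(\sqrt{\ell_{pi}/|p|}\right)_{i\in I_p}.\]
Assign its rows to the vertices $i\in I_p$ and identify its first column with $f$. Assign the other columns to the vertices $i+2ut$ modulo $s$, where $i\in I_p\setminus\{\min I_p\}$ and $t$ is the type of $f$. This is a piece of type $t$.

By \eqref{eq.packet}, these pieces contribute to $O_{ia}$, $a\in Y_g$, the weight
\[\sum_p\sum_{f\in p}\frac{\ell_{pi}}{|p|}f(a)^2=\frac1{r_g}\sum_p\ell_{pi}=\frac MN-w_{ig}.\]
So the total weight of $O_{ia}$ is $M/N$.

\emph{Pieces of negative type.} The pieces of type $-t$ are the transposes of the pieces of type $t$. By symmetry, the weight of $O_{aj}$ is $M/N$ as well.

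This proves (1). Properties (2) and (4) hold by construction. For (3), note that a piece of type $t$ visits only cells with
\[j-i\equiv2ut+\delta\pmod s,\qquad|\delta|<u .\]
For $s>18u^2$, these sets of residues are disjoint for distinct $t$, and their union has at most $18u^2$ elements. Two pieces of the same type $t\ge0$ have their rows in disjoint sets of large vertices. For $t<0$, the same holds for columns.
\end{proof}

\subsection{Filling the cells}

The remaining weight will be supplied by pieces of sizes one and two. A \emph{single} in the cell $(i,j)$ is the $1\times1$ matrix $(1)$ with its row in $i$ and its column in $j$. For $1\le i,j<s$, a \emph{square} at $(i,j)$ with parameter $\theta\in[0,1)$ is the piece
\[\begin{pmatrix}\sqrt\theta&\sqrt{1-\theta}\\-\sqrt{1-\theta}&\sqrt\theta\end{pmatrix}\]
with rows in $i,i+1$ and columns in $j,j+1$. We choose the parameters by rounding partial sums, a standard device in matrix rounding.

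\begin{prop}\label{P.pieces}
We can add to the border pieces one square at every $(i,j)$ with $1\le i,j<s$, and between $1$ and $127$ singles in every cell, in such a way that the following holds. Every large vertex has exactly $M$ rows and $M$ columns, and the assembled $N\times N$ orthogonal matrix satisfies {\rm(W)}.
\end{prop}
\begin{proof}
Let $\beta_{ij}\in[0,1]$ be the weight contributed to $O_{ij}$ by border pieces, and put $D_{ij}=D-\beta_{ij}$. Let $k_i$ be the number of rows of border pieces in the vertex $i$. These rows are unit vectors, and their total weight in the columns of points is $rM/N$. So $\sum_j\beta_{ij}=k_i-rM/N$. Since
\begin{equation}\label{eq.total}
sD+\frac{rM}N=\frac{M(Ms+r)}N=M,
\end{equation}
we see that $\sum_jD_{ij}=M-k_i$ is an integer. Likewise, all the sums $\sum_iD_{ij}$ are integers.

For $0\le i,j\le s$, let $\theta_{ij}$ be the fractional part of $\sum_{i'\le i,\,j'\le j}D_{i'j'}$. It vanishes whenever $i$ or $j$ belongs to $\{0,s\}$, and we have
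\[D_{ij}\equiv\theta_{ij}+\theta_{i-1,j-1}-\theta_{i-1,j}-\theta_{i,j-1}\pmod1 .\]
For $1\le i,j<s$, place at $(i,j)$ the square with parameter $\theta_{ij}$. The squares contribute to the cell $(i,j)$ the weights
\[\theta_{ij},\qquad\theta_{i-1,j-1},\qquad1-\theta_{i-1,j},\qquad1-\theta_{i,j-1}.\]
A term is omitted if the corresponding square does not exist, in which case its $\theta$ is zero. So the weight still missing in the cell is an integer. It lies between $D-5\ge3$ and $D<128$. We add this number of singles.

Now all the weights \eqref{eq.W} are attained. By \eqref{eq.total}, the rows in a large vertex have total weight $M$. Each of them is a unit vector, so there are exactly $M$ of them. The same applies to columns.
\end{proof}

\section{Labelling by Pauli matrices}
\label{sec.label}

It remains to identify the $M$ rows of each large vertex with $\F_2^{2b}$, and to do the same for the columns, so that (A) holds. Every label has to be used exactly once. On the other hand, every row and column is subject only to a bounded number of constraints.

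\subsection{An embedding lemma}

A pair $(L,L')$ of disjoint vertex sets in a graph is \emph{$(\epsilon,\delta)$-super-regular} if it has the following two properties. First, the edge density between any $U\subset L$ and $U'\subset L'$ with $|U|\ge\epsilon|L|$ and $|U'|\ge\epsilon|L'|$ differs from that of $(L,L')$ by at most $\epsilon$. Secondly, every vertex on either side is adjacent to at least a $\delta$-fraction of the other side. We use the blow-up lemma in its usual partite form.

\begin{thm}[\cite{KSS97}, see also \cite{BKTW15}]\label{T.blowup}
For all $q,\Delta\in\mathbb N$ and $\gamma,\delta>0$, there are $\epsilon>0$ and $M_0$ with the following property. Let $\mathcal R$ be a graph on $\{1,\dots,q\}$. Let $\Lambda$ and $F$ be graphs on $M\ge M_0$ vertices, with vertex partitions $(L_c)_{c=1}^q$ and $(F_c)_{c=1}^q$ such that $|L_c|=|F_c|\ge\gamma M$. Suppose that $(L_c,L_{c'})$ is $(\epsilon,\delta)$-super-regular for every edge $cc'$ of $\mathcal R$. Suppose also that $F$ has maximal degree at most $\Delta$ and that each of its edges joins $F_c$ with $F_{c'}$ for some edge $cc'$ of $\mathcal R$. Then $F$ has an embedding into $\Lambda$ mapping every $F_c$ onto $L_c$.
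\end{thm}

\begin{lem}\label{L.label}
Fix $q,\Delta\in\mathbb N$ and $\gamma>0$, and let $M=4^b$ be sufficiently large. Let $\mathcal R$ be a graph on a set of $q$ colours, with a sign $\tau(c,c')\in\F_2$ on each edge. Assume that there is a colour $c_0$ all of whose edges have sign $0$.

Let $F$ be a graph on $M$ vertices with maximal degree at most $\Delta$. Suppose that its vertices $x$ have colours $c(x)$, that adjacent vertices have colours adjacent in $\mathcal R$, and that every colour is used at least $\gamma M$ times. Then there is a bijection $x\mapsto\mu_x$ from the vertices of $F$ to $\F_2^{2b}$ such that
\[[\mu_x,\mu_y]=\tau(c(x),c(y))\qquad\text{for every edge $xy$ of $F$.}\]
\end{lem}
\begin{proof}
Partition $\F_2^{2b}$ into sets $L_c$ having the sizes of the colour classes. We put $0$ into $L_{c_0}$ and distribute the other vectors uniformly at random. For every edge $cc'$ of $\mathcal R$, join $\mu\in L_c$ with $\nu\in L_{c'}$ if $[\mu,\nu]=\tau(c,c')$. Call the resulting graph $\Lambda$.

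For $\mu\ne0$, each value of $[\mu,\nu]$ is attained by exactly half of all $\nu$. By Hoeffding's inequality for sampling without replacement \cite{Hoe63}, the probability that a given value is attained on less than a third of a given $L_c$ is exponentially small in $M$. There are fewer than $2qM$ such events, so we can fix a partition for which none of them occurs. The vector $0$ is joined to all of $L_c$ whenever $cc_0$ is an edge of $\mathcal R$. Thus the degree condition holds with $\delta=1/3$.

The matrix $((-1)^{[\mu,\nu]})_{\mu,\nu}$ is $\sqrt M$ times an orthogonal matrix. Hence, for all $U,U'\subset\F_2^{2b}$,
\[\Bigl|\sum_{\mu\in U,\ \nu\in U'}(-1)^{[\mu,\nu]}\Bigr|\le\sqrt{M\,|U|\,|U'|}.\]
If $|U|,|U'|\ge\epsilon\gamma M$, then the proportion of pairs in $U\times U'$ with a given value of $[\mu,\nu]$ differs from $1/2$ by at most $1/(2\epsilon\gamma\sqrt M)$. So, for any fixed $\epsilon$ and large $M$, the relevant pairs $(L_c,L_{c'})$ are $(\epsilon,1/3)$-super-regular. Theorem~\ref{T.blowup} gives the required bijection.
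\end{proof}

\subsection{Colouring the pieces}

Consider the family from Proposition~\ref{P.pieces}. Every cell is visited by at most $1+4+127=132$ pieces. We use the following colours: the types $-4u,\dots,4u$, two special colours $\circ$ and $\diamond$, and $525$ ordinary colours. Their number $q=8u+528$ is an absolute constant. Put $\gamma=1/(200q)$.

\begin{lem}\label{L.colour}
The pieces can be coloured in such a way that
\begin{enumerate}
\item the colour of a border piece is its type,
\item distinct pieces visiting the same cell have distinct colours, and these are never $\circ$ and $\diamond$,
\item in every large vertex, each colour appears on at least $\gamma M$ rows and on at least $\gamma M$ columns.
\end{enumerate}
Here, rows and columns inherit the colour of their piece.
\end{lem}
\begin{proof}
Enumerate the colours by $\Z_q$. First, colour the border pieces by their types. Secondly, in every cell $(i,j)$ not visited by a border piece, choose one single and give it the colour number $i+j$. So far, each cell is visited by exactly one coloured piece. By Lemma~\ref{L.border}(3), each colour already appears on at least
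\[s/q-1-18u^2\ge\gamma M\]
rows, and on at least as many columns, of every large vertex.

Each of the remaining pieces is a single or a square, so it shares a cell with at most $4\cdot131=524$ other pieces. We can therefore colour them greedily by ordinary colours so that (2) holds.
\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{T.main}
There is $N_0$ such that a quantum Hadamard matrix of size $N$ exists for every $N\ge N_0$.
\end{thm}
\begin{proof}
Take the matrix $O$ from Proposition~\ref{P.pieces} and the colouring from Lemma~\ref{L.colour}. Let $\mathcal R$ be the complete graph on the colours with the edge $\{\circ,\diamond\}$ removed. On its edges, we define two systems of signs,
\[\tau_{\rm row}(c,c')=\begin{cases}0&\text{if $\circ\in\{c,c'\}$, or if both $c$ and $c'$ are types $\le0$,}\\1&\text{otherwise,}\end{cases}\]
and $\tau_{\rm col}=1+\tau_{\rm row}$. Note that $\tau_{\rm row}$ vanishes on all edges at $\circ$, and $\tau_{\rm col}$ vanishes on all edges at $\diamond$.

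For a large vertex $i$, define a graph on its $M$ rows. Two rows are adjacent if their pieces visit a common cell $(i,j)$, or if both rows are attached. By Lemma~\ref{L.colour}(1),(2) and Lemma~\ref{L.border}(4), adjacent rows have colours adjacent in $\mathcal R$. A piece visits at most $u$ cells $(i,j)$ with fixed $i$, and there are at most $4u+1$ attached rows in $i$. So the maximal degree is at most $131u+4u$.

All these constants are independent of $N$. Hence, for large $N$, Lemma~\ref{L.label} applies with $\tau=\tau_{\rm row}$ and $c_0=\circ$. It labels the rows of $i$ bijectively by $\F_2^{2b}$. We label the columns of every large vertex in the same way, using $\tau=\tau_{\rm col}$ and $c_0=\diamond$.

Let us verify (A) for each kind of block.
\begin{itemize}
\item Two non-zero entries of $O_{ij}$, at positions $(\mu,\nu)$ and $(\mu',\nu')$, come from distinct pieces visiting $(i,j)$. If their colours are $c$ and $c'$, then
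\[[\mu,\mu']+[\nu,\nu']=\tau_{\rm row}(c,c')+\tau_{\rm col}(c,c')=1 .\]
\item Two non-zero entries of $O_{ia}$ lie in attached rows. Their colours are distinct types $\ge0$, so they are not both $\le0$. Hence $[\mu,\mu']=1$.
\item Two non-zero entries of $O_{aj}$ lie in attached columns. Their colours are distinct types $\le0$. Hence $[\nu,\nu']=1$.
\item The block $O_{aa'}$ has only one entry.
\end{itemize}
Labelling does not affect orthogonality or condition (W). So Proposition~\ref{P.cliff} gives a quantum Hadamard matrix on $X$.
\end{proof}

Theorems~\ref{T.four} and~\ref{T.main} together give the theorem stated in the introduction.

\begin{rem}
We made no attempt to optimize $N_0$, and the value coming from the blow-up lemma is enormous. Finding all the exceptional sizes remains an open problem.
\end{rem}

\section{Distance-regular quantum graphs}
\label{sec.graphs}

\subsection{Hadamard graphs}

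Let $H$ be a quantum Hadamard matrix of size $N\ge2$ on $X$. Put
\[K=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad\Sigma=\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad B=\frac12(J\otimes K+H\otimes\Sigma).\]
The \emph{Hadamard graph} $\Gamma_H$ \cite{Gro24a} is defined on the quantum set with algebra $C(X)\otimes\C^2\otimes\C^2$ by
\[A=\begin{pmatrix}0&B\\B^\dag&0\end{pmatrix}.\]
We refer to the first classical coordinate as the \emph{sign} and to the second as the \emph{side}. The entries of $B$ are the Schur projections $(J\pm H)/2$, so $\Gamma_H$ is a simple quantum graph on $4N$ vertices.

Let $A_0=I$ and $A_1=A$. Let $A_4$ be the operator exchanging the two signs, let $A_3=A_4A$, and let $A_2$ act as $(J-I)\otimes K$ on each side. These are mutually orthogonal Schur projections, and their sum is the unit of the Schur product. Using $K\Sigma=0$, $J^2=NJ$ and $HH^\dag=H^\dag H=NI$, we compute
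\begin{equation}\label{eq.drg}
\begin{aligned}
AA_1&=NA_0+\tfrac N2A_2,&\qquad AA_2&=(N-1)(A_1+A_3),\\
AA_3&=\tfrac N2A_2+NA_4,& AA_4&=A_3 .
\end{aligned}
\end{equation}
In this sense, $\Gamma_H$ is distance-regular with intersection array
\begin{equation}\label{eq.array}
\{N,\,N-1,\,N/2,\,1;\ 1,\,N/2,\,N-1,\,N\}.
\end{equation}

\subsection{Comparison with classical graphs}

Two quantum graphs are \emph{quantum isomorphic} if there is a unitary monoidal equivalence between the representation categories of their quantum automorphism groups that matches the fundamental representations and the intertwiners $m$, $\eta$ and $A$; see \cite{BCE+20} and \cite[Section~4]{Gro22}.

For classical Hadamard matrices, the next statement is due to Chan and Martin \cite{CM24} and to Gromada \cite{Gro24a}. We claim no novelty for it. We include a proof, following the diagrammatic method of \cite{Gro24a}, to make clear that commutativity of $C(X)$ plays no role.

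\begin{prop}\label{P.qiso}
If $H$ and $H'$ are quantum Hadamard matrices of the same size $N$, then $\Gamma_H$ and $\Gamma_{H'}$ are quantum isomorphic.
\end{prop}
\begin{proof}
By Tannaka--Krein duality, the intertwiner spaces of $\Aut^+\Gamma_H$ are spanned by planar diagrams made of $m$, $\eta$, $A$ and their adjoints. The inner product of two diagrams is the value of a closed diagram. So it suffices to show that the value of every closed diagram depends only on $N$. Then sending each diagram for $\Gamma_H$ to the same diagram for $\Gamma_{H'}$ is well defined and isometric, and it is the required equivalence.

Thicken the strings. A closed diagram becomes a collection of shaded regions in the plane, joined by bands labelled $A$. We sum over the side and the sign of every region and expand $B$. A band carrying $J=\eta\eta^\dag$ is simply deleted. The sum over signs vanishes unless every region meets an even number of bands carrying $H$. It is therefore enough to evaluate diagrams over $X$ in which every band carries $H$ and joins regions of opposite sides, and every region meets an even number of bands.

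Shrink the bands to points. The boundary of the shaded part becomes a union of circles and of a $4$-regular plane graph. Choose an innermost connected component. If it is a circle, we remove it. This gives the factor $\eta^\dag\eta=N$ if its interior is shaded, and the factor $1$ otherwise, since $mm^\dag=I$.

If it is not a circle, then all its bounded faces have even length. For shaded faces, this is our assumption; for unshaded ones, it holds because the sides alternate. Euler's formula gives $\sum_f(4-|f|)=8$, and the unbounded face contributes at most $3$. So some bounded face has length two. Its two corners are distinct, since there is no bounded face of length one. If it is shaded, we remove it by $HH^\dag=H^\dag H=NI$. If it is unshaded, we remove it by $H\bullet H=J$. Both moves preserve our assumptions and decrease the number of bands, so we conclude by induction.
\end{proof}

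\begin{cor}
Let $N$ be divisible by four or sufficiently large. Then there is a simple quantum graph on $4N$ vertices which is distance-regular with intersection array \eqref{eq.array}, and which is quantum isomorphic to a classical graph if and only if a classical Hadamard matrix of size $N$ exists.
\end{cor}
\begin{proof}
Take $\Gamma_H$, where $H$ is given by Theorem~\ref{T.four} or Theorem~\ref{T.main}. If a classical Hadamard matrix of size $N$ exists, we apply Proposition~\ref{P.qiso}.

Conversely, suppose that $\Gamma_H$ is quantum isomorphic to a classical graph. By \eqref{eq.drg}, all the $A_k$ are polynomials in $A$, so they are intertwiners. The monoidal equivalence preserves composition and the Schur product. Hence it maps the $A_k$ to non-zero $0$--$1$ matrices that sum to the all-ones matrix and satisfy \eqref{eq.drg}. So the classical graph is distance-regular with intersection array \eqref{eq.array}. Every such graph is the Hadamard graph of a classical Hadamard matrix of size $N$ \cite[Section~1.8]{BCN89}.
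\end{proof}

\begin{rem}
For every large $N$ not divisible by four, we thus obtain a distance-regular quantum graph on $4N$ vertices which is not quantum isomorphic to any classical graph. The algebra generated by its adjacency matrix is spanned by $A_0,\dots,A_4$, so it is commutative with respect to the Schur product. This is in contrast with the example closing \cite{Gro22}, which is detected by $A\bullet A^2\ne A^2\bullet A$.

On the other hand, the Hadamard conjecture holds if and only if the Hadamard graphs of all the matrices from Theorem~\ref{T.four} are quantum isomorphic to classical graphs.
\end{rem}

\end{document}
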